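# The Euler–Lagrange and Hamilton equations are equivalent for every smooth Lagrangian field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotay, Isenberg and Marsden state the equivalence of the Euler–Lagrange equations with the instantaneous Hamilton equations for almost regular first-order Lagrangians and slicings that preserve the Lagrangian. We remove both hypotheses and allow any order. The Legendre map may change rank, the primary constraint set may be singular, and the Hamiltonian may be multivalued. The main step is to show that the graph of the Hamiltonian density, given only as a set, has a unique differential. This follows from a theorem of independent interest: a properly embedded smooth Legendrian submanifold is determined by its front, with no genericity assumption. We also prove the equivalence for the original presymplectic equation, assuming only that the Hamiltonian has a momentum derivative that is Hölder of exponent greater than 1/2.

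## 1. Introduction

### 1.1 Previous results

Theorem 6.7 of Gotay, Isenberg and Marsden [1] asserts that canonical decomposition identifies solutions of the Euler–Lagrange equations with solutions of Hamilton's equations on the primary constraint set. It concerns first-order theories on a compact Cauchy surface and assumes:

- **A2.** The flow of the slicing preserves the Lagrangian density.
- **A3** (almost regularity). The instantaneous Legendre map is a submersion, with connected fibres, onto a closed submanifold.

Removing A2 alone is routine; the substantial hypothesis is A3. It comes from Gotay and Nester [2]. Conditions of this kind also underlie the equivalence theorem in mechanics [3], the higher-order theory [4], and recent treatments such as [5]. Gràcia and Pons [6] call almost regularity "the most basic technical requirement" for a Hamiltonian formulation.

Convex Lagrangians can be treated by convex duality [7]. For arbitrary Lagrangians, Tulczyjew's formalism and its extensions to fields [8, 9] replace the Hamiltonian by the generating family $\pi v-L(v)$; see also Ekeland [10]. That family retains the velocities and the Lagrangian itself. It does not tell us whether the primary constraint set and the Hamiltonian on it determine the dynamics.

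Geometrically, the question is whether a front determines its Legendrian submanifold. Zakalyukin's lemma [11] and its extension by Honda, Naokawa, Saji, Umehara and Yamada [12] give this under a properness condition, provided the front projection is an immersion on a dense set. Density of regular points is also the uniqueness criterion in Nishimura's theory of envelopes [13]. Recovery from parametrized real-analytic Legendre data is studied in [14]. Recovery of a function of one variable from its set of tangent lines is treated by Horwitz [15] and by Abbondandolo and Mazzucchelli [16, Appendix A]. The density condition fails whenever the velocity Hessian is degenerate on an open set, as it is in gauge theories.

### 1.2 Setting

Smooth means $C^\infty$. Finite-dimensional manifolds are second countable and without boundary. Submanifolds are embedded, and smooth unless stated otherwise.

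Fix any slicing $X\cong\mathbb R\times\Sigma$, $Y\cong\mathbb R\times Y_\Sigma$ of the configuration bundle $Y\to X$. The manifold $\Sigma$ need not be compact. Fix a positive density $dx$ on $\Sigma$, and use coordinates in which it is standard.

Let $B=\mathbb R\times J^1Y_\Sigma$, with coordinates $b=(t,x^i,y^A,y^A_i)$. Let $V\to B$ be the pull-back of the vertical bundle of $Y_\Sigma$. Separating time derivatives from space derivatives identifies $J^1Y$ with $V$. A Lagrangian density is then $L\,dt\,dx$, where $L(b,v)$ is a smooth function on all of $V$.

Put $M=V^*$, with coordinates $(b,\pi_A)$. The **Hamiltonian graph** of $L$ is the set

$$\Gamma_L=\{(b,\ L_v,\ \langle L_v,v\rangle-L):(b,v)\in V\}\subset M\times\mathbb R .$$

Its projection $P\subset M$ is the pointwise primary constraint set, and $\Gamma_L$ is the graph over $P$ of the possibly multivalued Hamiltonian density. We regard it as a set, with no parametrization.

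Write points of $J^1M=T^*M\times\mathbb R$ as $(z,h,\xi)$, with $\xi\in T_z^*M$. The contact form is $dh-\xi\,dz$. Throughout, a **Legendrian** is a smooth Legendrian submanifold that is closed as a subset. Its **front** is its image under $(z,h,\xi)\mapsto(z,h)$.

**Definition.** A *differential* of a set $\Gamma\subset M\times\mathbb R$ is a Legendrian $d\Gamma\subset J^1M$ whose front is $\Gamma$.

For example, if $\Gamma$ is the graph of a smooth function $h$ on a closed submanifold, the 1-jets along that submanifold of all extensions of $h$ form a differential. These extensions are Dirac's total Hamiltonians.

Let $\mathcal Y$ be the space of smooth sections of $Y_\Sigma$, and let $T^*\mathcal Y$ be its smooth cotangent bundle, with

$$\omega\big((\dot\varphi,\dot\pi),(\delta\varphi,\delta\pi)\big)=\int_\Sigma\big(\langle\delta\pi,\dot\varphi\rangle-\langle\dot\pi,\delta\varphi\rangle\big)\,dx .$$

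A smooth curve $c(t)=(\varphi_t,\pi_t)$ defines a map $\hat c:X\to M$ by $\hat c(t,x)=(t,j^1\varphi_t(x),\pi_t(x))$. We say that $c$ solves **Hamilton's equations** for $d\Gamma$ if $\hat c$ has a smooth lift $(\hat c,h,\xi):X\to d\Gamma$ such that

$$\omega(\dot c,\delta c)=\int_\Sigma\langle\xi,\delta\hat c\rangle\,dx \tag{1}$$

at each time, for all compactly supported variations $\delta c$. If the coefficients of $d\pi_A,\ dy^A,\ dy^A_i$ in $\xi$ are $\xi^A,\ \xi_A,\ \xi^i_A$, then (1) reads

$$\partial_t\varphi^A=\xi^A,\qquad \partial_t\pi_A=-\xi_A+\partial_i\xi^i_A. \tag{2}$$

For $\xi=dh$ these are the usual equations. The **canonical decomposition** of a section $\phi=(\varphi_t)$ of $Y$ is $c_\phi(t)=(\varphi_t,\ L_v(t,j^1\varphi_t,\dot\varphi_t))$.

### 1.3 New results

**Theorem 1.** *Two Legendrians in $J^1M$ with the same front are equal, for any manifold $M$. More generally, if their fronts agree in an open subset of $M\times\mathbb R$, the Legendrians agree over that subset. The same holds in the projectivized cotangent bundle of any manifold.*

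So a set has at most one differential, and the differential depends only locally on the set.

**Theorem 2 (equivalence without A2 or A3).** *For every smooth Lagrangian and every slicing, $\Gamma_L$ has exactly one differential. The map $\phi\mapsto c_\phi$ is a bijection from the solutions of the Euler–Lagrange equations onto the solutions of Hamilton's equations for $d\Gamma_L$. The same holds for Lagrangians of any finite order, on the Ostrogradsky phase space described in §3.*

For arbitrary smooth $L$ this characterizes $d\Gamma_L$ without giving a closed formula. The next theorem gives formulas in two large classes. If $N$ is the graph of a $C^1$ function $h$ on a $C^1$ submanifold $P'\subset M$, put

$$N^\perp=\{(z,h(z),\xi):z\in P',\ \xi|_{T_zP'}=dh(z)\}.$$

In terms of independent local constraints $\Phi_a$, this is Dirac's prescription $\xi=dh+\mu^a\,d\Phi_a$. Call a smooth graph $N\subset\Gamma_L$ a **sheet** if it has an open neighbourhood $O\subset M\times\mathbb R$ such that $\Gamma_L\cap O$ contains no submanifold of larger dimension.

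**Theorem 3.**

(a) *Let $O$ be open, and suppose $N=\Gamma_L\cap O$ is the graph of a $C^1$ function on a $C^1$ submanifold. Then $d\Gamma_L=N^\perp$ over $O$.*

(b) *If $P$ is a smooth submanifold and $\Gamma_L$ is the graph of a smooth function on it, then the Legendre map $V\to P$ is automatically a fibre bundle whose fibres are affine subspaces.*

(c) *If $L$ is smooth, and real-analytic in $v$ for each $b$, then $d\Gamma_L$ is the closure of the union of the sets $N^\perp$ over all sheets $N$.*

Part (c) covers every Lagrangian polynomial in the velocities. Part (b) explains why a generalized differential is needed: once the Legendre map of a connected $V$ changes rank, $P$ and the Hamiltonian density cannot both be smooth.

Finally we treat the presymplectic equation of [1] literally. Let $\Sigma$ be compact. Let $\mathbb FL_t:T\mathcal Y\to T^*\mathcal Y$ be the instantaneous Legendre map, with image $\mathcal P_t$, and let $E_t=\int_\Sigma(\langle L_v,v\rangle-L)\,dx$.

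A fibrewise tubular neighbourhood of a section identifies an open part of $Y_\Sigma$ with a vector bundle $K\to\Sigma$. In the resulting chart, points $z=(\varphi,\pi)$ of $T^*\mathcal Y$ are pairs of smooth sections of $K$ and $K^*$. Write $\|\cdot\|_k$ for $C^k$ norms.

**Condition (H).** For each $t$ there is a function $H_t$ on $\mathcal P_t$ with $E_t=H_t\circ\mathbb FL_t$. Moreover, each point of $\mathcal P_t$ has a relatively open neighbourhood $\mathcal O\subset\mathcal P_t$, lying in such a chart, and a map $g:\mathcal O\to C^\infty(\Sigma,K)$ such that:

- **(H1)** $\frac d{ds}H_t(\varphi,\pi_s)=\int_\Sigma\langle\partial_s\pi_s,g(\varphi,\pi_s)\rangle\,dx$ along every smooth curve in $\mathcal O$ with $\varphi$ fixed;
- **(H2)** $\|g(z)-g(z')\|_0\le C\|z-z'\|_k^\alpha$ on $\mathcal O$, for some $C$, $k$ and $\frac12<\alpha\le1$.

Here a smooth curve in a subset means a smooth curve in $T^*\mathcal Y$ that lies in the subset. Condition (H) assumes no manifold structure on $\mathcal P_t$, and nothing about the rank of $\mathbb FL_t$ or the connectedness of its fibres. Consider the equation

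$$c(t)\in\mathcal P_t,\qquad \omega(\dot c(t),z'(0))=\tfrac d{ds}\big|_{s=0}H_t(z(s)), \tag{3}$$

required for all smooth curves $z$ in $\mathcal P_t$ with $z(0)=c(t)$. Under A2 and A3 this is equation (6D.7) of [1].

**Theorem 4.** *A3 implies (H). Under (H), and for any slicing, the derivative in (3) exists and the fibres of $\mathbb FL_t$ are affine subspaces. The solutions of (3) are exactly the canonical decompositions of the solutions of the Euler–Lagrange equations.*

In A3, "submersion" has its usual meaning for Fréchet manifolds: a map that is a projection in suitable charts.

Theorem 4 shows that (1) and (3) have the same solutions under (H). Thus each of Theorems 2 and 4 contains [1, Theorem 6.7]. We do not use that theorem. Its printed proof of the converse asserts that every curve in the primary constraint set is a canonical decomposition, which already fails for $L=v^2/2$.

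## 2. A Legendrian is determined by its front

Let $W$ be a manifold of dimension $m+1$, and let $\rho:E\to W$ be one of the following bundles:

- the bundle of all tangent hyperplanes of $W$;
- for $W$ open in $M\times\mathbb R$, the bundle of hyperplanes $\ker(dh-\xi\,dz)$, which is the part of $J^1M$ over $W$.

A Legendrian is an $m$-dimensional submanifold $\Lambda\subset E$, closed as a subset, such that

$$I_\lambda:=d\rho(T_\lambda\Lambda)\subset\lambda\qquad\text{for all }\lambda\in\Lambda .$$

We call $\dim I_\lambda$ the *rank* of $\Lambda$ at $\lambda$. It is lower semicontinuous. Write $\Lambda_w=\Lambda\cap\rho^{-1}(w)$.

For an $r$-dimensional $C^1$ submanifold $N\subset W$ and $w\in N$, let

$$N_w^\perp=\{\lambda\in\rho^{-1}(w):T_wN\subset\lambda\}.$$

This agrees with the earlier notation. If nonempty, $N_w^\perp$ is a projective or affine space of dimension $m-r$, and so is connected.

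We use two elementary facts. First, if the rank is constantly $r$ near $\lambda$, the constant rank theorem gives a neighbourhood $U\subset\Lambda$ of $\lambda$ that $\rho$ maps submersively onto an $r$-dimensional submanifold $N$. We call $N$ a *local image*. Note that $U\subset N^\perp$.

Second, if $\lambda\in\Lambda_w$ and $I_\lambda=T_wN$, then

$$\ker(d\rho|_{T_\lambda\Lambda})=T_\lambda N_w^\perp. \tag{4}$$

Indeed, in local coordinates $(z,h,\xi)$ the form $d\xi\wedge dz$ vanishes on $\Lambda$. Hence a vertical tangent vector $\delta\xi$ of $\Lambda$ annihilates $dz(I_\lambda)$. This gives one inclusion, and both sides have dimension $m-r$.

**Lemma 5.** *Let $\Lambda$ be a Legendrian and $N\subset W$ a smooth $r$-dimensional submanifold. Almost every $w\in N$ is* good*, meaning that $T_wN\subset I_\lambda$ for every $\lambda\in\Lambda_w$. If $w$ is good, then:*

(i) *$\Lambda_w\subset N_w^\perp$;*

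(ii) *if the rank is at most $r$ near $\lambda\in\Lambda_w$, then $\Lambda_w$ contains a neighbourhood of $\lambda$ in $N_w^\perp$;*

(iii) *if the rank is at most $r$ everywhere, then $\Lambda_w$ is empty or equals $N_w^\perp$.*

*Proof.* It suffices to work in one of countably many charts in which $N=\mathbb R^r\times\{0\}$. Write $\rho|_\Lambda=(\kappa,\eta_1,\dots,\eta_{m+1-r})$ in this chart.

For each set $J$ of indices, let $\Lambda_J$ be the set where the functions $\eta_j$, $j\in J$, vanish and have independent differentials. It is a submanifold. By Sard's theorem, almost every $a\in\mathbb R^r$ is a regular value of all the maps $\kappa|_{\Lambda_J}$.

For such an $a$, suppose $\rho(\lambda)=(a,0)$. Choose $J$ so that the $d\eta_j(\lambda)$, $j\in J$, form a basis of the span of all the $d\eta_j(\lambda)$. Then $\lambda\in\Lambda_J$ and $T_\lambda\Lambda_J=\ker d\eta(\lambda)$. Since $d\kappa$ maps this space onto $\mathbb R^r$, we get $\mathbb R^r\times\{0\}\subset I_\lambda$. So $(a,0)$ is good.

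Statement (i) follows from $I_\lambda\subset\lambda$. In (ii), the rank at $\lambda$ is at least $r$, so it is constantly $r$ nearby. Near $\lambda$, the set $\Lambda_w$ is therefore an $(m-r)$-dimensional submanifold of $N_w^\perp$, and hence open in it. Statement (iii) follows because $\Lambda_w$ is closed and $N_w^\perp$ is connected. ∎

The strategy of slicing at the largest relevant rank has a precedent in Fu's uniqueness theorem for Lagrangian cycles [17].

**Proof of Theorem 1.** Let $\Lambda,\Lambda'\subset E$ be Legendrians with $\rho(\Lambda)=\rho(\Lambda')$, and suppose $\Lambda\ne\Lambda'$. Since $W$ may be any open set, this covers the local statement too.

The set $\Lambda\setminus\Lambda'$ is open in $\Lambda$, and $\Lambda'\setminus\Lambda$ is open in $\Lambda'$. Let $r$ be the largest rank attained on these two sets. Then:

> $(*)$ If either Legendrian has rank greater than $r$ at $\lambda$, then $\Lambda$ and $\Lambda'$ coincide in a neighbourhood of $\lambda$ in $E$.

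To see this, suppose $\Lambda$ has rank greater than $r$ at $\lambda$. The same is true on a neighbourhood of $\lambda$ in $\Lambda$, which therefore lies in $\Lambda'$. It is open in $\Lambda'$ because the dimensions agree. Both submanifolds are embedded, so $(*)$ follows.

By symmetry, assume the rank $r$ is attained on $\Lambda\setminus\Lambda'$. The rank is constant near such a point, so we can choose a local image $N=\rho(U)$ with $U\subset\Lambda\setminus\Lambda'$. Choose $w\in N$ good for both Legendrians, and put

$$\ell=N_w^\perp,\qquad D=\Lambda_w\setminus\Lambda'_w .$$

By Lemma 5(i), both $\Lambda_w$ and $\Lambda'_w$ lie in $\ell$. The set $D$ is nonempty, and it is open in $\ell$ by Lemma 5(ii).

We claim that $D$ is closed in $\ell$. Otherwise there is a point $\lambda\in\overline D\cap\Lambda'_w$, and this point also lies in $\Lambda_w$. The two Legendrians do not coincide near $\lambda$, so by $(*)$ both have rank at most $r$ there. As $w$ is good, $d\rho$ maps both tangent spaces exactly onto $T_wN$.

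Choose a smooth map $\kappa$ from a neighbourhood of $w$ to $\mathbb R^r$, with $\kappa(w)=0$ and $d\kappa|_{T_wN}$ invertible. Near $\lambda$, the map $\kappa\rho$ is a submersion on both Legendrians. Hence

$$S=\Lambda\cap\{\kappa\rho=0\},\qquad S'=\Lambda'\cap\{\kappa\rho=0\}$$

are submanifolds of dimension $m-r$ near $\lambda$. By (4), both have tangent space $T_\lambda\ell$ at $\lambda$.

Choose a small coordinate box $\Delta\times\Delta_1\subset E$ around $\lambda$, with $\Delta$ a ball, in which $\ell=\Delta\times\{0\}$ and both $S$ and $S'$ are graphs over $\Delta$. Let $\sigma,\sigma':\Delta\to E$ be the graph parametrizations. Put $\psi=\rho\sigma$ and $\psi'=\rho\sigma'$, viewed in a chart of $W$.

Suppose $d\psi(u)\ne0$. At $\sigma(u)$, the map $d(\kappa\rho)|_{T\Lambda}$ has rank $r$, and $d\rho$ is nonzero on its kernel $TS$. So $\Lambda$ has rank greater than $r$ at $\sigma(u)$. By $(*)$ we have $\sigma=\sigma'$ near $u$, and therefore $d\psi(u)=d\psi'(u)$. The same conclusion holds if $d\psi'(u)\ne0$, and it is trivial if both derivatives vanish. Thus $d\psi=d\psi'$ on $\Delta$. The two maps agree at the centre, so

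$$\psi=\psi'\quad\text{on }\Delta .$$

Now take a point $\mu=(u,0)\in D$ in the box. It lies in $S$, so $\mu=\sigma(u)$ and $\psi'(u)=\psi(u)=w$. Hence $\sigma'(u)\in\Lambda'_w\subset\ell$, which forces $\sigma'(u)=(u,0)=\mu$. This contradicts $\mu\notin\Lambda'$ and proves the claim.

Since $\ell$ is connected, $D=\ell$. Then $\Lambda'_w$ is empty, although $w\in\rho(\Lambda)=\rho(\Lambda')$. This contradiction proves the theorem. ∎

## 3. Proof of Theorem 2

**First order.** Following Tulczyjew, define $\Lambda_L\subset J^1M$ by

$$\pi=L_v(b,v),\qquad h=\langle\pi,v\rangle-L(b,v),\qquad \xi=v\,d\pi-L_b(b,v)\,db, \tag{5}$$

where $(b,v)$ ranges over $V$. This does not depend on coordinates. Indeed, the point (5) is the 1-jet at $(b,L_v(b,v))$ of the function

$$h_s(b,\pi)=\langle\pi,s(b)\rangle-L(b,s(b)), \tag{6}$$

where $s$ is any local section of $V$ through $v$.

Restricting $\xi$ to the fibres of $M\to B$ defines a smooth map $J^1M\to V$, and (5) is a smooth section of this map. So $\Lambda_L$ is a closed embedded submanifold, of dimension $\dim V=\dim M$. On it,

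$$dh-\xi=(\pi-L_v)\,dv=0 .$$

Thus $\Lambda_L$ is a Legendrian, and its front is $\Gamma_L$. By Theorem 1 it is the only differential of $\Gamma_L$.

A smooth lift of $\hat c$ to $d\Gamma_L$ is therefore the same as a smooth velocity field $v(t,x)$ with $\pi=L_v(t,j^1\varphi,v)$. Equations (2) become

$$\partial_t\varphi=v,\qquad \partial_tL_{v^A}=L_{y^A}-\partial_iL_{y^A_i}.$$

The first says that $c=c_\phi$, and the second is then the Euler–Lagrange equation. Conversely, a solution $\phi$ supplies the lift $v=\partial_t\varphi$. Since $c_\phi$ determines $\phi$, the correspondence is bijective.

**Order $k$.** Let $Q\to\Sigma$ be the bundle of $(k-1)$-jets of curves in the fibres of $Y_\Sigma$. Its fibre coordinates $q_0,\dots,q_{k-1}$ represent the time derivatives $\partial_t^j\varphi$. The Ostrogradsky phase space is the smooth cotangent bundle of the space of sections of $Q$.

Put $B=\mathbb R\times J^kQ$. Let $V\to B$ be the pull-back of the vertical bundle of $Q$, and let $M=V^*$. The equations $\dot q_j=q_{j+1}$ for $j<k-1$ define an affine subbundle $A\subset V$, with fibre coordinate $v=\dot q_{k-1}$. A Lagrangian of order $k$ contains no spatial derivative of $\partial_t^k\varphi$, so it is a smooth function $L(b,v)$ on $A$. Its Hamiltonian graph $\Gamma_L$ is the set of points $(b,\pi,h)$ such that, for some $v$,

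$$\pi_{k-1}=L_v,\qquad h=\sum_{j<k-1}\pi_jq_{j+1}+\pi_{k-1}v-L .$$

Let $\Lambda_L$ consist of the 1-jets of the functions (6), now for local sections $s$ of $A$, at the points where $\pi_{k-1}=L_v(b,s(b))$. The coefficient of $d\pi_{k-1}$ in $\xi$ is $v$. So $\Lambda_L$ is a closed smooth graph over the variables $(b,\pi_0,\dots,\pi_{k-2},v)$. It is Legendrian because $dh-\xi=(\pi_{k-1}-L_v)\,dv=0$. By Theorem 1 it is the unique differential of $\Gamma_L$.

Define $\hat c$ using spatial $k$-jets. Write $q_k=v$ and $\pi_{-1}=0$, and let $\delta/\delta q_j$ denote the spatial variational derivative. Then (1) becomes

$$\partial_tq_j=q_{j+1},\qquad \pi_{j-1}=\frac{\delta L}{\delta q_j}-\partial_t\pi_j\qquad(0\le j<k),$$

together with $\pi_{k-1}=L_v$. The first equations give $q_j=\partial_t^j\varphi$. The second equations, for $j\ge1$, define the Ostrogradsky momenta of $\phi$. Together these say that $c$ is the canonical decomposition of $\phi$. The remaining equation, for $j=0$, is

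$$\sum_{j=0}^k(-\partial_t)^j\frac{\delta L}{\delta q_j}=0,$$

which is the Euler–Lagrange equation. ∎

By (5), $\Lambda_L$ determines $L=\langle\pi,v\rangle-h$. So the set $\Gamma_L$ determines the Lagrangian. Applying the same construction with $B$ a point gives the following.

**Corollary 6.** *A smooth function on $\mathbb R^d$ is determined by the set of tangent hyperplanes to its graph.*

## 4. Proof of Theorem 3

**(a)** The statement is local. Let $r=\dim N$, and shrink $O$ so that some smooth map $\kappa:O\to\mathbb R^r$ restricts to a $C^1$ diffeomorphism from $N$ onto an open set. Let $\Lambda$ be the part of $d\Gamma_L$ over $O$. Since $\rho(\Lambda)=N$, we have $I_\lambda\subset T_{\rho(\lambda)}N$ for every $\lambda\in\Lambda$.

Suppose $w\in N$ and $\kappa(w)$ is a regular value of $\kappa\rho|_\Lambda$. Then $I_\lambda=T_wN$ on $\Lambda_w$, so $\Lambda_w\subset N_w^\perp$. Also, $\Lambda_w$ is the level set of $\kappa\rho|_\Lambda$ at $\kappa(w)$, so it is a nonempty closed submanifold of dimension $m-r$. Therefore $\Lambda_w=N_w^\perp$.

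Such points $w$ are dense in $N$ by Sard's theorem. Since $N^\perp$ is a continuous affine bundle over $N$ and $\Lambda$ is closed, $N^\perp\subset\Lambda$.

The set $N^\perp$ is closed in $\rho^{-1}(N)$, and hence in $\Lambda$. It is a topological $m$-manifold, so it is also open in $\Lambda$ by invariance of domain. Thus $\Lambda_1=\Lambda\setminus N^\perp$ is a Legendrian over $O$.

Suppose $\Lambda_1$ is nonempty. Let $N_1\subset N$ be a local image of $\Lambda_1$ at a point of maximal rank. For a good point $w\in N_1$, Lemma 5(iii) gives

$$(\Lambda_1)_w=(N_1)_w^\perp\supset N_w^\perp\neq\varnothing .$$

This contradicts the definition of $\Lambda_1$. Hence $\Lambda=N^\perp$.

**(b)** By (a), $\Lambda_L=\Gamma_L^\perp$ is a smooth affine bundle over $P$. The map $\Lambda_L\to V$ that reads off $v$ from $\xi$ is a diffeomorphism and is affine on the fibres. It carries the bundle projection to the Legendre map.

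**(c)** We adapt the idea of classical projective biduality. For any open $O$, the maximal rank of $\Lambda_L$ over $O$ equals the maximal dimension of a submanifold contained in $\Gamma_L\cap O$. Local images give one inequality, and the existence of good points gives the other.

So if $N$ is a sheet, Lemma 5(iii), applied over $O$, gives $(\Lambda_L)_w=N_w^\perp$ for almost every $w\in N$. Since $\Lambda_L$ is closed, it contains $N^\perp$. It therefore contains the closure of the union over all sheets. This inclusion holds for every smooth $L$.

For the converse, put $r(b)=\max_v\operatorname{rank}L_{vv}(b,v)$. This function is bounded, integer-valued and lower semicontinuous, so it is locally constant on a dense open set $B_0\subset B$. For each $b$, analyticity of the minors of $L_{vv}$ shows that the rank $r(b)$ is attained on a dense set of $v$. Thus the points with $b\in B_0$ and $\operatorname{rank}L_{vv}=r(b)$ are dense in $\Lambda_L$.

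At such a point, $\Lambda_L$ has rank $\dim B+r(b)$, and this is the maximal rank over a neighbourhood of $b$. A small local image $N$ is a graph, because its tangent spaces do not contain $\partial_h$. So $N$ is a sheet, and the point lies in $N^\perp$. ∎

## 5. Proof of Theorem 4

We need a form of a classical lemma of Hartman and Nirenberg [18]. It follows quickly from Lemma 5.

**Lemma 7.** *Let $f$ be smooth on $\mathbb R^d$, and put $F=df$. Suppose $\operatorname{rank}F'\le r$ on an open set $O$ containing the segment $[a,a+u]$. If $\operatorname{rank}F'(a)=r$ and $F'(a)u=0$, then $F(a+u)=F(a)$.*

*Proof.* Identify $\mathbb R^d$ with the Legendrian $\Lambda_f$ given by (5). Its rank is $\operatorname{rank}F'$, which is constant near $a$. Let $N$ be a local image at $a$. Choose $a_j\to a$ with $w_j=\rho(a_j)$ good, and choose $u_j\in\ker F'(a_j)$ with $u_j\to u$.

By (4), $N_{w_j}^\perp=a_j+\ker F'(a_j)$ in the fibre coordinate $\xi$. For large $j$ the segment $[a_j,a_j+u_j]$ lies in $O$. The set of $s\in[0,1]$ with $\rho(a_j+su_j)=w_j$ is nonempty and closed, and it is open by Lemma 5(ii). Hence $F(a_j+u_j)=F(a_j)$. Let $j\to\infty$. ∎

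Fix $t$, drop it from the notation, and work in a chart given by $K\to\Sigma$. For fixed $\varphi$, let $F:K\to K^*$ be the fibre derivative of $a\mapsto L(j^1\varphi(x),a)$, $a\in K_x$. Let $F'$ be the fibre Hessian, which is symmetric. For a section $v$, write $F(v)=F\circ v$, so that $\mathbb FL(\varphi,v)=(\varphi,F(v))$. Put

$$\Theta_v(\varphi',\pi')=\int_\Sigma\big(\langle\pi',v\rangle-L_b(j^1\varphi,v)\,j^1\varphi'\big)\,dx .$$

If $z(s)=\mathbb FL(\varphi_s,v_s)$ for a smooth curve $(\varphi_s,v_s)$ through $(\varphi,v)$, direct differentiation gives

$$\tfrac d{ds}\big|_{s=0}E(\varphi_s,v_s)=\Theta_v(z'(0)). \tag{7}$$

### A3 implies (H)

Under A3 the fibres of $\mathbb FL$ are connected submanifolds. By (7), $E$ is constant on them, so $H$ exists. Let $z\mapsto(\varphi,g(z))$ be a smooth local section of $\mathbb FL$. Then (7) gives (H1).

A smooth map $\Phi$ between open subsets of Fréchet spaces is locally Lipschitz in the following sense. For each continuous seminorm $q$ on the target, there is locally a continuous seminorm $p$ with $q(\Phi(z)-\Phi(z'))\le p(z-z')$. This follows from continuity of $(z,u)\mapsto d\Phi(z)u$ at $u=0$ and integration along segments. Apply it to a submanifold chart for $\mathcal P$, and then to $g$ expressed in that chart. This gives (H2) with $\alpha=1$.

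From now on assume only (H). For fixed $\varphi$, put

$$\mathcal U=\{v:(\varphi,F(v))\in\mathcal O\},\qquad Tv=g(\varphi,F(v)).$$

The set $\mathcal U$ is open in $C^\infty(\Sigma,K)$. The section $Tv$ depends only on $F(v)$, and by (H2) the map $T$ is continuous into the $C^0$ norm. Comparing (H1) with (7) along the curves $v+sa$, for arbitrary sections $a$, gives

$$F'(v)(v-Tv)=0\qquad(v\in\mathcal U). \tag{8}$$

### Step 1. The fibres contain rays

We claim that, for all $v\in\mathcal U$ and $x\in\Sigma$,

$$F\big(Tv(x)+s\,(v(x)-Tv(x))\big)=F(v(x))\qquad\text{for all }s\ge0. \tag{9}$$

Let $R\subset\mathcal U\times\Sigma$ be the set of pairs satisfying (9). It is closed. The evaluation map $\operatorname{ev}:\mathcal U\times\Sigma\to K$ is open. So if $R$ contains $\operatorname{ev}^{-1}(A)$ for a set $A\subset K$, it also contains $\operatorname{ev}^{-1}(\overline A)$.

Let $Z_r\subset K$ be the closure of $\{\operatorname{rank}F'\ge r\}$. We prove $\operatorname{ev}^{-1}(Z_r)\subset R$ by downward induction on $r$. For large $r$ the set $Z_r$ is empty, and $Z_0=K$.

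Assume the statement for $Z=Z_{r+1}$. It is enough to treat pairs $(v,x_0)$ with $v(x_0)$ in the open set

$$\Omega=\{\operatorname{rank}F'=r\}\setminus Z .$$

Put $u=v-Tv$ and fix $s>0$. Take a small closed ball $\Delta$ around $x_0$ with $v(\Delta)\subset\Omega$. Take a smooth function $\chi$ supported in $\Delta$, with $0\le\chi\le1$ and $\chi(x_0)=1$. Consider the sections

$$v_\theta=v+\theta(s-1)\chi u,\qquad0\le\theta\le1 .$$

We show that some $y\in\Delta$ satisfies

$$F(Tv(y)+s\,u(y))=F(v(y)). \tag{10}$$

If $v_\theta(\Delta)$ misses $Z$ for all $\theta$, then (8) and Lemma 7 give (10) with $y=x_0$.

Otherwise, by compactness there is a first $\theta_*>0$ for which $v_{\theta_*}(y)\in Z$ at some $y\in\Delta$. For $\theta<\theta_*$, equation (8) and Lemma 7, applied at each point of $\Delta$, give $F(v_\theta)=F(v)$ on all of $\Sigma$. By continuity $F(v_{\theta_*})=F(v)$. Hence $v_{\theta_*}\in\mathcal U$ and $Tv_{\theta_*}=Tv$.

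By the induction hypothesis, $(v_{\theta_*},y)\in R$. Moreover,

$$v_{\theta_*}(y)-Tv(y)=\big(1+\theta_*(s-1)\chi(y)\big)u(y)$$

is a positive multiple of $u(y)$. So (10) holds in this case too.

Shrinking $\Delta$ to $x_0$ gives (10) at $x_0$ for every $s>0$, and then for $s=0$ by continuity. This completes the induction and proves (9).

In particular, taking $s=0$,

$$\mathbb FL(\varphi,g(z))=z\qquad\text{for every }z=(\varphi,\pi)\in\mathcal O. \tag{11}$$

### Step 2. The fibres are affine

Fix $z_0=(\varphi,\pi)\in\mathcal O$ and put $g_0=g(z_0)$. We claim that, for smooth sections $u$,

$$F(g_0+u)=\pi\iff F'(g_0)u=0. \tag{12}$$

If $F(g_0+u)=\pi$, apply (9) to $v=g_0+u$ and differentiate at $s=0$.

Conversely, suppose $F'(g_0)u=0$, and put $v_\varepsilon=g_0+\varepsilon u$ for small $\varepsilon>0$. By (11) and Taylor's formula, $\|F(v_\varepsilon)-\pi\|_k=O(\varepsilon^2)$. So (H2) gives

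$$\|Tv_\varepsilon-g_0\|_0=O(\varepsilon^{2\alpha})=o(\varepsilon).$$

Equation (9) with $s=1/\varepsilon$ says that

$$F\Big(Tv_\varepsilon+u+\frac{g_0-Tv_\varepsilon}{\varepsilon}\Big)=F(v_\varepsilon).$$

Letting $\varepsilon\to0$ gives $F(g_0+u)=\pi$.

### Step 3. The derivative of $H$

Let $z(s)=(\varphi_s,\pi_s)$ be any smooth curve in $\mathcal P$ through $z_0$, with velocity $z'=(\varphi',\pi')$ at $s=0$. We claim that

$$\tfrac d{ds}\big|_{s=0}H(z(s))=\Theta_v(z')\qquad\text{for every }v\text{ with }F(v)=\pi. \tag{13}$$

Put $g_s=g(z(s))$. By (H2), $\|g_s-g_0\|_0=O(|s|^\alpha)$. So terms quadratic in $(s,\,g_s-g_0)$ are $o(s)$, uniformly on $\Sigma$. By (11),

$$H(z(s))=\int_\Sigma\big(\langle\pi_s,g_s\rangle-L(j^1\varphi_s,g_s)\big)\,dx .$$

Expand the integrand by Taylor's formula. The terms linear in $g_s-g_0$ cancel because $\pi=F(g_0)$. This proves (13) for $v=g_0$.

Now let $v=g_0+u$, where $F'(g_0)u=0$. Define

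$$n(\sigma)=\int_\Sigma L_b(j^1\varphi,g_0+\sigma u)\,j^1\varphi'\,dx .$$

Expand $\pi_s=L_v(j^1\varphi_s,g_s)$ in the same way and pair it with $u$. The term linear in $g_s-g_0$ vanishes, since $F'(g_0)$ is symmetric and kills $u$. We obtain $\int_\Sigma\langle\pi',u\rangle\,dx=n'(0)$, and hence

$$\Theta_v(z')-\Theta_{g_0}(z')=n'(0)-n(1)+n(0).$$

It remains to show that $n$ is affine. By (12), the curve $s\mapsto\mathbb FL(\varphi+s\varphi',\,g_0+\sigma u)$ passes through $z_0$ for every real $\sigma$. The derivative of $H$ along it is given by $\Theta_{g_0+\sigma u}$, by (7). It is also given by $\Theta_{g_0}$, by the case already proved. Subtracting gives

$$\sigma n'(\sigma)-n(\sigma)+n(0)=0 .$$

Differentiating gives $\sigma n''(\sigma)=0$, so $n$ is affine. This proves (13).

### Step 4. Equivalence

A curve $c=(\varphi,\pi)$ is the canonical decomposition of a solution of the Euler–Lagrange equations exactly when, at each time,

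$$\pi=F(\dot\varphi),\qquad \int_\Sigma\langle\dot\pi,\varphi'\rangle\,dx=\int_\Sigma L_b(j^1\varphi,\dot\varphi)\,j^1\varphi'\,dx\quad\text{for all }\varphi'. \tag{14}$$

If (14) holds, then $\omega(\dot c,z')=\Theta_{\dot\varphi}(z')$, and (13) gives (3).

Conversely, assume (3) and put $g_0=g(c(t))$. Test (3) on the curves $z(s)=(\varphi,F(g_0+sa))$. This gives

$$\int_\Sigma\langle F'(g_0)a,\ \dot\varphi-g_0\rangle\,dx=0\qquad\text{for all sections }a.$$

So $F'(g_0)(\dot\varphi-g_0)=0$, and (12) gives $\pi=F(\dot\varphi)$. Next test (3) on the curves $z(s)=\mathbb FL(\varphi+s\varphi',\dot\varphi)$. By (7), this gives the second equation in (14). ∎

## 6. Examples and limits

**A multivalued Hamiltonian.** Let $L=\frac14v^4-\frac12v^2-\frac12|\nabla y|^2$, a field version of the model in [19]. Then

$$\pi=v^3-v,\qquad h=\tfrac34v^4-\tfrac12v^2+\tfrac12|\nabla y|^2 .$$

The Legendre map changes rank and has disconnected fibres. The Hamiltonian has three branches, joined at cusps. So A3 fails, while Theorems 2 and 3(c) apply. They include solutions that occupy different branches at different points of spacetime.

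**A $C^1$ Hamiltonian.** For $L=v^4/4$ we have $h=\frac34|\pi|^{4/3}$. The Legendre map is not a submersion, but Theorem 3(a) applies.

**Limits of sheets do not suffice for all smooth $L$.** Take $\Sigma$ to be a point. Let $L(v)$ vanish on $[-1,1]$, with $L''>0$ for $v>1$ and $L''<0$ for $v<-1$. In the $(\pi,h)$-plane, the front consists of two arcs leaving the origin into $\pi>0$, with slopes $\pm1$. At $\pi=0$, limits of sheets give only the velocities $\pm1$. The differential $d\Gamma_L$ gives the correct interval $[-1,1]$.

**Continuity cannot replace (H2).** Again take $\Sigma$ to be a point. Let $L=0$ for $v\le0$ and $L''>0$ for $v>0$. Then (H1) holds with the continuous function $g=(L'|_{[0,\infty)})^{-1}$. Every smooth curve in $\mathcal P$ has $\pi'=0$ wherever $\pi=0$. So $\varphi=t$, $\pi=0$ solves (3). It is not a canonical decomposition, because $L'(1)>0$. Theorem 2 still applies to this Lagrangian. We do not claim that the exponent $\frac12$ in (H2) is optimal.

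**The Lagrangian must be defined for all velocities.** This is what makes $\Lambda_L$ closed. For the free relativistic particle in Minkowski space, $L$ is defined only on the future timelike cone, and $H=0$ on the mass shell. Constant curves solve Hamilton's equations but do not come from timelike curves. So the converse implication can fail on a restricted domain even when A2 and A3 hold.
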